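\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mC}{{\mathcal C}}
\newcommand{\mJ}{{\mathcal J}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\coS}{\langle\mathcal S\rangle}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\amin}{a_{\min}}

\begin{document}

\title[Stability of proportional switching]{A short proof of stability for proportional switching in FIFO networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bramson, D'Auria and Walton showed that a multihop switched network with FIFO queues is positive recurrent under the Proportional Scheduler at every subcritical arrival rate. Much of their proof is spent on the regularity and the strict decrease of an entropy Lyapunov function whose gradient is unbounded.

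We give a short, self-contained proof that avoids both questions. The scheduler enters through a single inequality, which is linear in the service rates. Testing it against an average of future service rates shows that fluid queue lengths have square integrable derivatives. Testing it against the arrival rates then shows that the fluid drains, within an explicit time.
\end{abstract}

\maketitle

\section{Introduction}

In a multihop switched network, packets follow fixed routes through a finite set of queues, and a set $\mS$ of schedules restricts which queues can be served together. Given the queue lengths $Q=(Q_j)$, the \emph{Proportional Scheduler} draws a schedule whose mean $\sigma$ maximizes $\sum_j Q_j\log\sigma_j$, and each queue releases its packets in first-in, first-out (FIFO) order. The policy uses neither the arrival rates nor the routes. \citet{BDW} proved that it is nevertheless maximally stable: the network is positive recurrent whenever its load vector $a$ lies in the interior of the convex hull $\coS$ of the schedules.

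The purpose of this paper is to prove that theorem more simply. We work with fluid limits, and retain only the following property of their service rates $D_j'$:
\begin{equation}\label{intro}
\sum_j \frac{Q_j D_j'}{s_j}\ \ge\ \sum_j Q_j\qquad\text{for every positive } s\in\coS .
\end{equation}
Being linear in $D'$, this inequality survives the passage to the limit without any information on how the optimizer depends on $Q$. It is used twice. First, we take for $s$ an exponential average of the \emph{future} values of $D'$. Together with an entropy inequality for FIFO queues, this gives
\begin{equation}\label{intro2}
\int_0^\infty |Q'(t)|^2\,dt\le C\,|Q(0)| .
\end{equation}
Second, we take $s=(1+\epsilon)a$. This shows that the square root of a quadratic function of the class queue lengths has derivative at most $-c+C|Q'|^2$ until the network empties. By \eqref{intro2}, it empties within a time proportional to $|Q(0)|$.

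\subsection{Relevant Literature}
We group the earlier work by the role it has here.

\emph{A. Switched Networks and Proportional Fairness:} The network model goes back to \citet{TE92}, and the optimization to \citet{Ke97}. \citet{Wa15} proved fluid stability of the Proportional Scheduler when each queue serves in random order. For FIFO service, the only proof we know of is that of \citet{BDW}, which is the work closest to ours.

\emph{B. Fluid Limits and Entropy:} The use of fluid limits to prove positive recurrence is due to \citet{RS92} and \citet{Da95}; see \citet{Br08} and \citet{DH20}. Entropy functions were introduced by \citet{Br96} for FIFO fluid networks with fixed service rates, and by \citet{Ma07} for proportional fairness with Markovian routing. \citet{BDW} combine the two. Our Lemma \ref{fifo} is Bramson's calculation, in the form they gave it for varying service rates.

\emph{C. Test Vectors and Cross Terms:} Evaluating the gradient at the competitor $s$ instead of the optimizer, as in \eqref{intro}, is the device of \citet{Mi62}. \citet{BM01} used it with a constant $s$ for networks without routing, and in that case our quadratic function reduces to theirs. Exponential averaging in time is a familiar substitute for the chain rule in parabolic equations; see \citet{La81}. Using a cross term to turn partial dissipation into decay is the idea behind hypocoercivity \citep{Vi09}.

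\subsection{Organization}
Section \ref{model} describes the model and states the theorem. Section \ref{compare}, on which nothing later depends, compares the two proofs. Section \ref{proof} proves fluid stability. The routine return to the Markov chain is carried out in full in the appendix.

\section{The Network, the Scheduler, and the Main Result}\label{model}

\subsection{Queues, Schedules and Routes}
The queues form a finite set $\mJ$. The schedules form a finite set $\mS\subset\bZ_+^{\mJ}$ that contains the unit vectors and is closed under decreasing coordinates within $\bZ_+^{\mJ}$. Write $\coS$ for its convex hull, $\mC$ for the interior of $\coS$, and $\smax$ for the largest coordinate of any schedule. Put $\mS_Q=\{\sigma\in\mS:\sigma\le Q\}$. A vector is \emph{positive} if all its coordinates are, and $|\cdot|$ is the $\ell^1$ norm.

A finite set $\mK$ of classes is partitioned into ordered lists, called routes. The first class of route $r$ is $i(r)$, and any other class $k$ has a predecessor $b(k)$. Each class is housed at one queue, and we write $k\in j$ if class $k$ is housed at $j$. A route may visit a queue several times.

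\subsection{Dynamics and Network Equations}
In slot $t=1,2,\dots$, a schedule $\pi(t)\in\mS_{Q(t-1)}$ is drawn, where $Q(t)=(Q_j(t))_{j\in\mJ}$ is the vector of queue lengths. The first $\pi_j(t)$ packets of each queue $j$ then move to their next classes, or leave if their routes are complete, and new packets enter the first classes of the routes. Packets join the back of a queue, and those joining together may be ordered by any rule.

The vectors of external arrivals are i.i.d.\ over slots, and those of slot $t$ are independent of the past and of $\pi(t)$. Route $r$ receives $a_r\in(0,\infty)$ packets per slot on average; no higher moments are assumed. Set $a_k=a_r$ for $k$ on route $r$, and let $a_j=\sum_{k\in j}a_k$ and $a=(a_j)_{j\in\mJ}$.

Let $A_k(t)$ and $D_k(t)$ count the arrivals to and departures from class $k$ up to time $t$, and let $Q_k(t)$ count its packets. Sums over $k\in j$ are denoted by $A_j,D_j,Q_j$, and $D=(D_j)_{j\in\mJ}$. List the packets that pass through $j$ in order of service, beginning with those present at time $0$; if the list is finite, continue it arbitrarily. For $k\in j$, let $\Gamma_k(u)$ be the number of class $k$ packets among the first $u$. Then
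\begin{gather}
Q_k(t)=Q_k(0)+A_k(t)-D_k(t),\qquad A_k=D_{b(k)}\ \text{ if $k$ has a predecessor},\label{flow}\\
\sum_{k\in j}\Gamma_k(u)=u,\qquad D_k=\Gamma_k(D_j),\qquad Q_k(0)+A_k=\Gamma_k(D_j+Q_j)\qquad(k\in j),\label{order}\\
\frac{D(t')-D(t)}{t'-t}\in\coS\qquad(t<t').\label{cap}
\end{gather}

\subsection{The Proportional Scheduler}
For $Q\in\bZ_+^{\mJ}$, let $\sigma(Q)$ be the solution of
\begin{equation}\label{PF}
\text{maximize}\quad\sum_{j:\,Q_j>0}Q_j\log\sigma_j\qquad\text{over}\quad\sigma\in\langle\mS_Q\rangle .
\end{equation}
Since $\mS_Q$ contains the $j$th unit vector when $Q_j>0$, we have $\sigma_j(Q)>0$ for such $j$. The Proportional Scheduler draws $\pi(t)$ from any distribution on $\mS_{Q(t-1)}$ whose mean, given the past, is $\sigma(Q(t-1))$.

The state $X(t)$ lists, in order, the classes of the packets in each queue. As in \citet{BDW}, the rules for drawing schedules and breaking ties are assumed to make $X$ a time-homogeneous Markov chain. We write $|x|$ for the number of packets in state $x$.

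\subsection{Main Result}
The following is Theorem 1 of \citet{BDW}.

\begin{theorem}\label{main}
If $a\in\mC$, then the network is positive recurrent under the Proportional Scheduler. More precisely:

i) There is a finite set of states whose hitting time, counted from $t=1$, has finite mean from every initial state. The chain almost surely enters a positive recurrent class.

ii) If a slot has no external arrivals with positive probability, then the empty state is positive recurrent and is reached from every state in finite mean time.
\end{theorem}

\begin{remark}
\citet{BDW} express the conclusion through the empty state and leave the condition in ii) implicit. It is necessary, since otherwise every slot ends with a new packet in the network.

Nor can another state always replace the empty one. Take two single-hop queues, each receiving exactly two packets per slot, with the schedules lying below $(4,1)$ or $(1,4)$. Then $a\in\mC$ and $\sigma(2,3)=(1,3)$, and the queue lengths alternate between $(2,3)$ and $(3,2)$. Two such systems side by side can remain in phase or out of phase forever, so no state is reached from all others. Part i) covers such cases.
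\end{remark}

\section{Comparison with the Earlier Proof}\label{compare}

The Lyapunov function of \citet{BDW} is the sum of a FIFO entropy and the optimal value $L(Q)=\max_{\sigma\in\coS}\sum_jQ_j\log\sigma_j$. (We use the numbering of their arXiv version.) Two parts of their argument are replaced here.

The first is the differentiation of $L$ along a fluid path, which is delicate because $\log\sigma_j$ is unbounded. They use continuity of the optimizer, lower bounds on service rates obtained by two inductions along routes, and Dini derivatives (their Lemmas 2 and 5--7). The integral of $(Q_j')^2$ then appears in the proof of their Proposition 2. We reach this integral in Lemma \ref{sched} by differentiating an explicit Lipschitz function. Neither $L$ nor any regularity of the optimizer is needed, there or in the fluid limit.

The second is the strict decrease of the Lyapunov function. They show by compactness that some queue must change by a fixed proportion of the total mass, and then iterate (their Lemmas 3 and 8, Proposition 2 and Theorem 2). We integrate one differential inequality, which also makes the draining time explicit.

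\section{Proof of Maximum Stability}\label{proof}

Throughout this section $a\in\mC$, so $a$ is positive.

\subsection{A Fluid Model with a Linear Service Condition}
Apart from the fact that a nonempty network serves some packet with positive probability, the next lemma is all that we use about \eqref{PF}.

\begin{lemma}\label{linear}
For every $Q\in\bZ_+^{\mJ}$ and every positive $s\in\coS$,
\[
\sum_j\frac{Q_j\sigma_j(Q)}{s_j}\ \ge\ |Q|-2|\mJ|\smax .
\]
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(Q)$ and $B=\{j:Q_j\ge\smax\}$. Setting the coordinates outside $B$ to zero maps $\mS$ into $\mS_Q$, and so maps $s$ to a point $\tilde s\in\langle\mS_Q\rangle$. The objective in \eqref{PF} has nonpositive derivative at $\sigma$ in the direction $\tilde s-\sigma$, which says that $\sum_{j\in B}Q_js_j/\sigma_j\le|Q|$. Since $y\ge2-1/y$ for $y>0$,
\[
\sum_{j\in B}\frac{Q_j\sigma_j}{s_j}\ \ge\ 2\sum_{j\in B}Q_j-|Q|\ \ge\ |Q|-2|\mJ|\smax .\qedhere
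\]
\end{proof}

A \emph{fluid solution} is a family of nonnegative Lipschitz functions $A_k,D_k,Q_k,\Gamma_k$ on $[0,\infty)$ with the following properties. The functions $A_k,D_k,\Gamma_k$ are nondecreasing and vanish at $0$; the relations \eqref{flow}--\eqref{cap} hold; $A_{i(r)}(t)=a_rt$ for every route; and, for almost every $t$,
\begin{equation}\label{minty}
\sum_j\frac{Q_j(t)D_j'(t)}{s_j}\ \ge\ |Q(t)|\qquad\text{for all positive } s\in\coS .
\end{equation}
The exceptional set of times does not depend on $s$, so we may let $s$ vary with $t$. Relations between derivatives are understood to hold almost everywhere.

By \eqref{flow} and \eqref{cap}, we have $D'\in\coS$, and each of $a_j,A_j',D_j'$ is at most $K:=2|\mJ|\smax$. Put $\amin=\min_ra_r$ and $\Lambda=\log(K/\amin)$.

\subsection{Two Entropy Inequalities}
For a queue or class $x$, and $y\ge0$, let
\[
\psi_x(y)=y\log(y/a_x)-y+a_x\qquad(0\log0=0).
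\]
This function is continuous and nonnegative, and it vanishes at $a_x$. Its first and second derivatives are $\log(y/a_x)$ and $1/y$. Fix a fluid solution and times $0\le t_0\le t_1$, and define
\[
I=\sum_j\int_{t_0}^{t_1}\big[\psi_j(A_j')-\psi_j(D_j')\big]\,dt .
\]
The queueing discipline bounds $I$ from above, and the scheduler bounds it from below.

\begin{lemma}\label{fifo}
$I\le\Lambda|Q(t_0)|$.
\end{lemma}

\begin{proof}
For a nonnegative vector $y=(y_k)_{k\in j}$, set
\[
\phi_j(y)=\sum_{k\in j}\psi_k(y_k)-\psi_j(|y|)=\sum_{k\in j}y_k\log\frac{y_k/|y|}{a_k/a_j}.
\]
Then $\phi_j$ is homogeneous of degree one and $0\le\phi_j(y)\le\Lambda|y|$, the lower bound being Jensen's inequality. Choose a Borel version $g(u)$ of $(\Gamma_k'(u))_{k\in j}$ that is a probability vector for every $u$. The function $\Phi_j(u)=\int_0^u\phi_j(g(v))\,dv$ is nondecreasing, with slope at most $\Lambda$.

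If $U\ge0$ is nondecreasing and Lipschitz, the change of variables formula gives $(\Gamma_k\circ U)'=g_k(U)U'$ and $(\Phi_j\circ U)'=\phi_j(g(U))U'=\phi_j(g(U)U')$. Apply this with $U=D_j+Q_j=Q_j(0)+A_j$ and with $U=D_j$. By \eqref{order},
\[
\int_{t_0}^{t_1}\Big[\phi_j\big((A_k')_{k\in j}\big)-\phi_j\big((D_k')_{k\in j}\big)\Big]dt
=\Big[\Phi_j(D_j+Q_j)-\Phi_j(D_j)\Big]_{t_0}^{t_1}\ \ge\ -\Lambda Q_j(t_0).
\]
Summing over $j$, we obtain
\[
I\le\Lambda|Q(t_0)|+\int_{t_0}^{t_1}\sum_{k\in\mK}\big[\psi_k(A_k')-\psi_k(D_k')\big]\,dt .
\]
The classes of a route share the same $\psi_k$, so by \eqref{flow} the sum telescopes along each route. What is left of route $r$ is $\psi_l(a_r)-\psi_l(D_l')$, where $l$ is its last class. This is nonpositive, since $\psi_l(a_r)=0$.
\end{proof}

The next lemma is the main new step. An average $s(t)$ of future service rates moves \emph{away} from the present rate $D'(t)$. Since $D'(t)$ is optimal, this motion can only lower $\sum_jQ_j\log s_j$.

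\begin{lemma}\label{sched}
$\displaystyle\frac1{2K}\sum_j\int_{t_0}^{t_1}(Q_j')^2\,dt\le\Lambda|Q(t_0)|+I$.
\end{lemma}

\begin{proof}
Let $f=D'$ on $[t_0,t_1]$ and $f=a$ on $(t_1,\infty)$. For $h>0$ and $t\in[t_0,t_1]$, define
\[
s(t)=\frac1h\int_t^\infty e^{-(u-t)/h}f(u)\,du .
\]
As an average of points of $\coS$, the vector $s(t)$ lies in $\coS$. Moreover $s$ is Lipschitz, and
\[
hs'=s-D',\qquad s(t_1)=a,\qquad s_j\ge a_je^{-(t_1-t_0)/h}>0 .
\]
Hence
\[
G=\sum_j\big[Q_j\log(s_j/a_j)-h\,\psi_j(s_j)\big]
\]
is Lipschitz on $[t_0,t_1]$, with $G(t_1)=0$ and $G(t_0)\le\Lambda|Q(t_0)|$. Using $Q_j'-hs_j'=A_j'-s_j$, we find
\[
G'=\sum_j(A_j'-s_j)\log\frac{s_j}{a_j}+\frac1h\sum_jQ_j\Big(1-\frac{D_j'}{s_j}\Big).
\]
The second sum is nonpositive by \eqref{minty}. For the first, expand $\psi_j$ about $s_j$, noting that its second derivative is at least $1/K$ on $(0,K]$. This gives
\[
G'\le\sum_j\Big[\psi_j(A_j')-\psi_j(s_j)-\frac{(A_j'-s_j)^2}{2K}\Big],
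\]
and so, on integrating,
\[
\frac1{2K}\sum_j\int_{t_0}^{t_1}(A_j'-s_j)^2\,dt\le\Lambda|Q(t_0)|+\sum_j\int_{t_0}^{t_1}\big[\psi_j(A_j')-\psi_j(s_j)\big]\,dt .
\]
Now let $h\downarrow0$. Since $s(t)=\int_0^\infty e^{-v}f(t+hv)\,dv$ and translation is continuous in $L^1$, we have $s\to D'$ in $L^1[t_0,t_1]$, and thus almost everywhere along a sequence. Both integrands are bounded and continuous in $s_j\in[0,K]$, so bounded convergence completes the proof.
\end{proof}

The two lemmas and the Cauchy--Schwarz inequality yield
\begin{equation}\label{energy}
\int_{t_0}^{t_1}|Q'|^2\,dt\le4|\mJ|K\Lambda\,|Q(t_0)|\qquad(0\le t_0\le t_1).
\end{equation}

\subsection{Draining of the Fluid and Positive Recurrence}
Choose $\epsilon>0$ with $(1+\epsilon)a\in\coS$, and let $m=K+|\mK|/\amin$.

\begin{theorem}\label{drain}
Every fluid solution satisfies $Q(t)=0$ for $t>\gamma|Q(0)|$, where
\[
\gamma=4m\,\epsilon^{-1}+4m^3|\mJ|K\Lambda\,\epsilon^{-2}.
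\]
\end{theorem}

\begin{proof}
Write $l\preceq k$ if $l$ equals $k$ or comes before it on its route, and set
\[
W_j=\sum_{k\in j}\sum_{l\preceq k}Q_l,\qquad V=\sum_j\frac{Q_jW_j}{a_j}.
\]
Thus $W_j$ is the service that the fluid now in the network still needs from queue $j$. By \eqref{flow}, $W_j'=a_j-D_j'$. Also $Q_j\le W_j\le|\mK||Q|$, so $W_j/a_j\le m|Q|$. Since $|Q|^2\le|a|\sum_jQ_j^2/a_j$ and $|a|\le m$, it follows that
\begin{equation}\label{equiv}
|Q|^2/m\le V\le m|Q|^2 .
\end{equation}
Taking $s=(1+\epsilon)a$ in \eqref{minty}, we get
\[
V'=\sum_jQ_j\Big(1-\frac{D_j'}{a_j}\Big)+\sum_j\frac{Q_j'W_j}{a_j}
\le|Q|\big(-\epsilon+m|Q'|\big)
\le|Q|\Big(-\frac\epsilon2+\frac{m^2}{2\epsilon}|Q'|^2\Big).
\]

Suppose that $Q(t)\ne0$. By \eqref{energy}, a fluid solution that reaches zero stays there, so $Q$ has no zero in $[0,t]$. On this interval $\sqrt V$ is therefore Lipschitz and, by \eqref{equiv},
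\[
\big(\sqrt V\big)'\le-\frac{\epsilon}{4\sqrt m}+\frac{m^{5/2}}{4\epsilon}|Q'|^2 .
\]
Integrating over $[0,t]$ and using \eqref{energy} gives
\[
0\le\sqrt m\,|Q(0)|-\frac{\epsilon t}{4\sqrt m}+\frac{m^{5/2}|\mJ|K\Lambda}{\epsilon}|Q(0)|,
\]
that is, $t\le\gamma|Q(0)|$.
\end{proof}

Fix an integer $T>\gamma$. In Appendix \ref{appA} we deduce the following from Theorem \ref{drain}.

\begin{proposition}\label{limit}
$\bE_x|X(T|x|)|\,/\,|x|\to0$ as $|x|\to\infty$.
\end{proposition}

Theorem \ref{main} then follows by Foster's argument, which is given in Appendix \ref{appB}.

\appendix

\section{Passage to the Fluid Limit}\label{appA}

\begin{proof}[Proof of Proposition \ref{limit}]
It suffices to prove convergence along initial states $x_n$ with $c_n:=|x_n|\ge n^2$. Run the corresponding chains on one probability space, with the same external arrivals. The processes
\[
N_j^n(t)=D_j^n(t)-\sum_{u=0}^{t-1}\sigma_j(Q^n(u))
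\]
are martingales with increments bounded by $\smax$. For each positive integer $H$, Doob's inequality gives $\bE\max_{t\le Hc_n}(N_j^n(t)/c_n)^2\le4\smax^2H/c_n$, which is summable in $n$. Together with the strong law of large numbers, this shows that almost surely
\begin{equation}\label{lln}
N_j^n(\lfloor c_nt\rfloor)/c_n\to0,\qquad A_{i(r)}(\lfloor c_nt\rfloor)/c_n\to a_rt,
\end{equation}
uniformly on compact sets, for all $j$ and $r$. Fix an outcome for which \eqref{lln} holds.

For $Z=A_k,D_k,Q_k,\Gamma_k$, put $\bar Z^n(t)=Z^n(c_nt)/c_n$, interpolating linearly between integer arguments. The functions $\bar D_k^n$ and $\bar\Gamma_k^n$ vanish at $0$ and are $\smax$-Lipschitz, and $|\bar Q^n(0)|=1$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which the $\bar Q_k^n(0)$ converge and the $\bar D_k^n$ and $\bar\Gamma_k^n$ converge uniformly on compact sets. By \eqref{flow} and \eqref{lln}, so do the $\bar A_k^n$ and $\bar Q_k^n$. The limits are Lipschitz and satisfy $A_{i(r)}(t)=a_rt$. They also satisfy \eqref{flow}--\eqref{cap}, because the scaled processes do so on the grid $c_n^{-1}\bZ_+$.

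To check \eqref{minty}, take $t<t'$ and a positive $s\in\coS$. Apply Lemma \ref{linear} to $Q^n(u)$ and sum over the integers $u\in[c_nt,c_nt')$. On the left, bound $Q_j^n(u)$ by its maximum over these $u$, and then divide by $c_n^2$. By \eqref{lln}, $c_n^{-1}\sum_u\sigma_j(Q^n(u))\to D_j(t')-D_j(t)$, so in the limit
\[
\sum_j\Big(\max_{[t,t']}Q_j\Big)\frac{D_j(t')-D_j(t)}{s_j}\ \ge\ \int_t^{t'}|Q(u)|\,du .
\]
Dividing by $t'-t$ and letting $t'\downarrow t$ gives \eqref{minty} at every $t$ where $D$ is differentiable.

Every subsequential limit is thus a fluid solution with $|Q(0)|=1$, and has $Q(T)=0$ by Theorem \ref{drain}. Hence $|\bar Q^n(T)|\to0$ almost surely. Finally, $|\bar Q^n(T)|\le1+\sum_rA_{i(r)}(Tc_n)/c_n$, and the right side converges in $L^1$ by the law of large numbers. The variables $|\bar Q^n(T)|$ are therefore uniformly integrable, and their means tend to $0$.
\end{proof}

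\section{Return Times}\label{appB}

\begin{proof}[Proof of Theorem \ref{main}]
i) By Proposition \ref{limit}, there is an $n_0\ge0$ such that $\bE_x|X(T|x|)|\le|x|/2$ for all $x$ outside the finite set $F=\{x:|x|\le n_0\}$. Define stopping times by $\theta_0=0$ and $\theta_{i+1}=\theta_i+T|X(\theta_i)|$, and let $\nu$ be the first $i$ with $X(\theta_i)\in F$. By the strong Markov property and induction, $\bE_x[\,|X(\theta_i)|;\ \nu>i\,]\le2^{-i}|x|$. Consequently
\[
\bE_x\sum_{i<\nu}(\theta_{i+1}-\theta_i)\le2T|x| ,
\]
so $F$ is entered in mean time at most $2T|x|$. Conditioning on the first slot, we see that $\tau=\min\{t\ge1:X(t)\in F\}$ satisfies
\[
\bE_x\tau\le1+2T\Big(|x|+\sum_ra_r\Big)<\infty .
\]

Let $Y$ be the chain $X$ observed at its visits to $F$. This is a finite Markov chain, and each of its steps takes conditional mean time at most $\max_{x\in F}\bE_x\tau$. A finite mean hitting or return time for $Y$ is therefore also one for $X$. Since $Y$ almost surely reaches one of its positive recurrent states, so does $X$.

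ii) From any nonempty state there is positive probability that some packet is served and none enters the network. Such a slot reduces the total number of services that the packets still require. The empty state, which belongs to $F$, is thus accessible from every state. The finite chain $Y$ then reaches it, and returns to it, in finite mean time, and by part i) the same holds for $X$.
\end{proof}

\end{document}
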